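\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sK}{\mathsf{K}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
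\numberwithin{equation}{section}

\title{The quasineutral limit of relativistic Vlasov--Maxwell,\\ uniformly in the speed of light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quasineutral limit of the relativistic Vlasov--Maxwell system for analytic data, with the Debye length $\eps$ and the inverse speed of light $\beta$ as independent parameters. For $\beta=\eps$, Gagnebin, Iacobelli, Rege and Rossi proved uniform bounds and, after filtering the waves, convergence to kinetic electron magnetohydrodynamics (e-MHD). We prove uniform bounds for all such data when $\beta=O(\sqrt\eps)$, and show that this range is optimal. For every larger bounded $\beta$, including a fixed speed of light, the bounds hold if the initial waves have size $\exp(-L\beta^2/\eps)$ with some $L>0$. This size is optimal up to the value of $L$. In the whole range, the filtered solution stays within the optimal distance $O(\eps)$ of a solution of e-MHD, in analytic norm. At the threshold $\beta\sim\sqrt\eps$ the waves obey a cubic vector Schr\"odinger equation. For small $\beta$ the results also hold in the whole space, where the electromagnetic waves disperse.
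\end{abstract}

\section{Introduction}

A collisionless gas of electrons over a fixed uniform background of ions is governed by the relativistic Vlasov--Maxwell system. In dimensionless form it contains two parameters: the Debye length $\eps$, measured in units of the observation scale, and the thermal momentum $\beta$, measured in units of $mc$. It reads
\begin{equation}\label{VM}
\left\{\begin{aligned}
&\partial_tf+v(\xi)\cdot\nabla_xf+(E+v(\xi)\wedge B)\cdot\nabla_\xi f=0,\\
&\eps^2\dv E=\textstyle\int f\,d\xi-1,\qquad \dv B=0,\\
&\curl E=-\partial_tB,\qquad d^2\curl B=\eps^2\partial_tE+\textstyle\int v(\xi)f\,d\xi,
\end{aligned}\right.
\qquad v(\xi)=\frac{\xi}{\sqrt{1+\beta^2|\xi|^2}},
\end{equation}
where $d=\eps/\beta$ is the electron skin depth. This is the rescaled system of \cite{GIRR}, with the magnetic field multiplied by the parameter $\alpha=1/d$ used there.

The quasineutral limit is $\eps\to0$. Gagnebin, Iacobelli, Rege and Rossi \cite{GIRR} study it on the torus under the classical assumption $\beta=\eps$. For analytic data carrying plasma waves of amplitude $O(1)$, they construct solutions on a time interval independent of $\eps$. They then prove strong convergence, without a rate, to kinetic e-MHD once the waves are subtracted.

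The two parameters are physically unrelated, however. For the reactor values quoted in \cite{GIRR} one has $\eps\approx10^{-5}$ but $\beta\approx10^{-1}$. The purpose of this paper is to remove the relation between them. The answer is governed by
\[
\kappa:=\beta^2/\eps .
\]
Indeed, the relativistic mass shifts the plasma frequency $1/\eps$ by an amount of order $\kappa$ that depends on $x$, so a wave acquires wave numbers of order $\kappa t$. We prove that this is the only obstruction to uniform analytic bounds, and we determine its cost.

\subsection{Previous results}

\subsubsection*{The electrostatic case}
Grenier \cite{Gre} proved the quasineutral limit of Vlasov--Poisson for analytic data. He wrote the distribution as a superposition of fluid layers and filtered out the plasma oscillations. See \cite{BEH} for recent work on this formulation. Nearly monokinetic data were treated by Brenier \cite{Bre} and Masmoudi \cite{Mas}. In Sobolev spaces the limit fails near unstable profiles \cite{HKH}. It holds under stability conditions for the ion model \cite{HKR} and, in one dimension, for electrons \cite{BG}. A recent survey is \cite{Iac}.

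\subsubsection*{The electromagnetic case}
Brenier, Mauser and Puel \cite{BMP} derived e-MHD and incompressible Euler from well-prepared, nearly monokinetic data. Puel and Saint-Raymond \cite{PSR} allowed for oscillations. Han-Kwan and Nguyen \cite{HKN} showed that the limit can fail in finite regularity. The closest work to ours is \cite{GIRR}. All these convergence results assume $\beta=O(\eps)$. For fixed $\beta$ the formal limit is the neutral Vlasov model of Tronci and Camporeale \cite{TC}. Formal slow manifolds for Vlasov--Maxwell are constructed in \cite{BK,MB}.

\subsubsection*{Related ideas}
Preparing data to high order goes back to Kreiss \cite{Kre}, and exponential accuracy in analytic fast--slow systems to Neishtadt \cite{Nei}. We use the filtering method of \cite{Sch,Gre}, and norms from the majorant approach to the Cauchy--Kovalevskaya theorem \cite{Wag,Caf}. The cubic term in our envelope equation is the one responsible for relativistic self-modulation \cite{MAL}. For a rigorous envelope approximation of two-fluid Euler--Maxwell in another regime, see \cite{Tex}. Our counterexample uses Dawson's Lagrangian variables \cite{Daw} and the relativistic phase mixing described in \cite{DLNT,IR}.

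\subsection{Notation}
The spatial domain is $\T^3=(\R/2\pi\Z)^3$ or $\R^3$. We write $u(x)=\int e^{\ii k\cdot x}\,\widehat u(dk)$. On $\T^3$, $\widehat u$ is a finite measure on $\Z^3$. On $\R^3$, it is an integrable density plus a mass at $k=0$. For $r>0$, and for functions continuous in $t\in[0,T]$, we set
\[
|u|_r=\int e^{r|k|}\,|\widehat u|(dk),\qquad
\|u\|_r=\inf\Big\{\int e^{r|k|}d\nu:\ |\widehat u(t)|\le\nu\ \text{ for all }t\in[0,T]\Big\}.
\]
Thus $\sup_t|u(t)|_r\le\|u\|_r$, and $|\cdot|_r$ is, up to normalization, the norm $|\cdot|_\delta$ of \cite{GIRR} with $\delta=e^r$. A solution is \emph{analytic} if its components and their time derivatives have finite norm $\|\cdot\|_r$ for some $r>0$.

Layers are labelled by a point $\Theta$ of a probability space $(\mathcal M,\mu)$. We omit the label and write $\av u=\int u_\Theta\,d\mu$. Every norm includes a supremum over $\Theta$.

Finally, let
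\[
\Lambda=(1+d^2\curl\curl)^{1/2}.
\]
This Fourier multiplier is the identity on gradients and constants. On transverse fields, that is, solenoidal fields with no zero mode, it equals $\sqrt{1+d^2|k|^2}$. In particular $\Lambda\ge1$ and $\dv\Lambda=\dv$. For $d=\infty$, $\Lambda^{-2}$ denotes the projection onto curl-free fields.

\subsection{Main results}
As in \cite{Gre,GIRR}, we consider solutions $f=\av{\rho\,\delta_{\xi(t,x)}}$ of \eqref{VM} whose layers solve
\begin{equation}\label{EM}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho v(\xi))=0,\qquad \partial_t\xi+v(\xi)\cdot\nabla\xi=E+v(\xi)\wedge B,\\
&\eps^2\dv E=\av\rho-1,\qquad \dv B=0,\\
&\curl E=-\partial_tB,\qquad d^2\curl B=\eps^2\partial_tE+\av{\rho v(\xi)}.
\end{aligned}\right.
\end{equation}
Setting $\eps=0$ while keeping $d$ and $\beta$ gives
\begin{equation}\label{lim}
(\text{e-MHD})_{d,\beta}\qquad
\left\{\begin{aligned}
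&\partial_t\rho+\dv(\rho v(w))=0,\qquad \partial_tw+v(w)\cdot\nabla w=E+v(w)\wedge b,\\
&\av\rho=1,\qquad \dv b=0,\\
&\curl E=-\partial_tb,\qquad d^2\curl b=\av{\rho v(w)}.
\end{aligned}\right.
\end{equation}
We write $b=\bar B+\curl A$ with $\bar B\in\R^3$, which is no restriction on $\T^3$. The last equation then becomes
\begin{equation}\label{amp}
A=\Lambda^{-2}\big(A+\av{\rho v(w)}\big),
\end{equation}
and this form makes sense for all $d\in[0,\infty]$. The case $(d,\beta)=(1,0)$ is the limit system of \cite{GIRR}. The case $d=0$ is the neutral Vlasov model, with zero current. The case $(d,\beta)=(\infty,0)$ is the kinetic incompressible Euler system in a uniform magnetic field.

A \emph{neutral state} for $(d,\beta)$ is a real quadruple $S=(\rho,w,A,\bar B)$ satisfying $\rho\ge0$, $\av\rho=1$ and \eqref{amp}. We put $|S|_r=|\rho|_r+|w|_r+|A|_r+|\bar B|$. We describe initial data by a neutral state $S^0=(\rho^0,w^0,A^0,\bar B)$ and a complex vector field $z_0$, the initial wave:
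\begin{equation}\label{data}
\begin{aligned}
\rho(0)&=(1+\eps\dv\Im z_0)\rho^0,& \xi(0)&=w^0+\Re z_0,\\
\eps E(0)&=\Lambda\Im z_0,& B(0)&=\bar B+\curl(A^0-\Re z_0).
\end{aligned}
\end{equation}
Such data satisfy Gauss's law.

\begin{theorem}[Solutions uniform in $\eps$ and $\beta$]\label{T1}
Let $r,M,\beta_1>0$. There is a number $\beta_0(M)>0$ such that the following holds on $\T^3$ for every $\beta_1$, and on $\R^3$ if $\beta_1\le\beta_0(M)$. There is $r_0\in(0,r]$, with $r_0=r$ if $\beta_1\le\beta_0(M)$, such that for all $0<r'<r_*<r_0$ and $L>0$ one can find $\eps_0,T,C>0$ with the following property.

Let $0<\eps\le\eps_0$ and $0<\beta\le\beta_1$. For each neutral state $S^0$ with $|S^0|_r\le M$ there is a field $z^\sharp$ with $|z^\sharp|_{r_*}\le C\eps$ such that, whenever
\begin{equation}\label{prep}
|z_0-z^\sharp|_{r_*}\le M\exp(-L\beta^2/\eps),
\end{equation}
system \eqref{EM} with data \eqref{data} has a unique analytic solution on $[0,T]$. It satisfies
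\begin{equation}\label{bounds}
\|\rho\|_{r'}+\|\xi\|_{r'}+\frac{\|\eps E\|_{r'}}{1+d}+\|B\|_{r'}+\frac{\|\av\rho-1\|_{r'}}{\eps}\le C.
\end{equation}
\end{theorem}

When $\kappa$ is bounded, \eqref{prep} is only a bound on the data, and no preparation is needed.

\begin{corollary}[Arbitrary data for $\beta=O(\sqrt\eps)$]\label{C1}
Let $0<r'<r$ and $M,\kappa_1>0$. There are $\eps_0,T,C>0$ such that the following holds on $\T^3$ and on $\R^3$, for $\eps\le\eps_0$ and $0<\beta^2\le\kappa_1\eps$. Consider any data satisfying Gauss's law, $\rho(0)\ge0$, $B(0)=\bar B+\curl A_0$ and
\[
|\rho(0)|_r+|\xi(0)|_r+|\eps E(0)|_r+|A_0|_r+|\bar B|\le M.
\]
They have the form \eqref{data} and satisfy the hypotheses of Theorem \ref{T1}, with a larger $M$ and with radii larger than $r'$. In particular, \eqref{EM} has a unique analytic solution on $[0,T]$, and \eqref{bounds} holds.
\end{corollary}

To pass to the limit, we compare with \eqref{lim} for arbitrary parameters $(d',\beta')$. Put $\vartheta=|d^2-d'^2|$ on $\R^3$, and $\vartheta=\min(|d^2-d'^2|,|d^{-2}-d'^{-2}|)$ on $\T^3$.

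\begin{theorem}[Quasineutral limit with a rate]\label{T2}
In the setting of Theorem \ref{T1}, let $S'$ be a neutral state for $(d',\beta')\in[0,\infty]\times[0,\beta_1]$ with $|S'|_r\le M$. Set
\[
\Delta=\eps+\vartheta+|\beta^2-\beta'^2|+|S^0-S'|_r .
\]
After reducing $T$, system $(\text{\rm e-MHD})_{d',\beta'}$ has a unique analytic solution $(\rho',w',E',b')$ on $[0,T]$ starting from $S'$. Moreover, there is a complex vector field $z$ with $z(0)=z_0$ and $\eps E=\Lambda\Im z$ such that
\begin{gather}
\|\rho-\rho'\|_{r'}+\|\xi-w'-\Re z\|_{r'}+\|B-b'+\curl\Re z\|_{r'}\le C\Delta,\label{rate}\\
\|z\|_{r'}\le C(\eps+e^{-c\kappa}),\qquad \Big\|\int_0^t\Re z\,ds\Big\|_{r'}\le C\eps.\label{wave}
\end{gather}
The constants $T,C,c>0$ depend only on $r,M,\beta_1,r',r_*,L$. In particular, the choice $(d',\beta',S')=(d,\beta,S^0)$ gives the error $C\eps$ in the whole range of parameters.
\end{theorem}

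If $\kappa\to\infty$, the corrector $z$ tends to zero by \eqref{wave}. For bounded $\kappa$ we identify it. For $z=W+\ii\cE$ with $W,\cE$ real, and with $J'=\av{\rho'w'}$ and $\Sigma'=\av{\rho'w'\otimes w'}$, let
\begin{gather}
\cQ(z)=\Lambda^{-2}\big[W\wedge(b'+\curl J')\big]-\nabla\big(J'\cdot W+\tfrac12|W|^2\big)-\ii\Lambda^{-1}\big[(J'+W)\dv\cE\big],\label{Q}\\
\overline\cQ(u)=\lim_{s_0\to\infty}\frac1{s_0}\int_0^{s_0}e^{\ii s\Lambda}\cQ(e^{-\ii s\Lambda}u)\,ds.\notag
\end{gather}

\begin{theorem}[Equations for the correctors]\label{T3}
In the setting of Theorem \ref{T2}, assume $\beta^2\le\kappa_1\eps$, and let the constants depend also on $\kappa_1$. Then $\|\partial_t(e^{\ii t\Lambda/\eps}z)\|_{r'}\le C$. Take moreover $\beta'=0$ and $|u_0|_{r_*}\le2M$, and set $\Delta'=\Delta+|z_0-u_0|_{r_*}$. After reducing $T$, the following holds.
\begin{enumerate}
\item[(i)] \emph{Fixed skin depth.} Let $d'=d\in(0,\infty)$ be fixed. The problem $\partial_tu=\overline\cQ(u)$, $u(0)=u_0$, has a solution on $[0,T]$, and
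\[
\|z-e^{-\ii t\Lambda/\eps}u\|_{r'}\le C_d\Delta'+\varpi(\eps),
\]
where $\varpi(\eps)\to0$ for fixed $S'$ and $u_0$. On $\T^3$ with $d^2$ rational, in particular for $\beta=\eps$, one has $\varpi(\eps)\le C_d\eps$. On $\R^3$, if $\Delta'\to0$, then $B\to b'$ uniformly on $[t_0,T]\times\R^3$ for every $t_0>0$, with no corrector.
\item[(ii)] \emph{Small skin depth.} Let $d\le1$ and $d'=0$. The problem
\begin{equation}\label{NLS}
\partial_tu+\ii\mathcal Du=\frac12u\wedge b'+\frac{\ii\kappa}4(\tr\Sigma'+2\Sigma')u+\frac{\ii\kappa}{16}\big(2|u|^2u+(u\cdot u)\bar u\big),\qquad u(0)=u_0,
\end{equation}
with $\mathcal D=(\Lambda-1)/\eps$, has a solution on $[0,T]$, and $\|z-e^{-\ii t/\eps}u\|_{r'}\le C\Delta'$. At the threshold $\beta^2=\kappa\eps$ with $\kappa>0$ fixed, the same holds with $\mathcal D=\frac1{2\kappa}\curl\curl$ and a constant $C_\kappa$, and there $\vartheta=\eps/\kappa$.
\end{enumerate}
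\end{theorem}

The last theorem shows that the hypotheses cannot be relaxed.

\begin{theorem}[Optimality]\label{T4}
For each $\beta_1>0$ there are $\lambda,c,C_0>0$ with the following property. On $\T^3$, take two layers $\pm$ of mass $1/2$, and
\[
\rho^0_\pm=1,\quad w^0_\pm=(0,\pm\lambda\sin x_1,0),\quad A^0=\bar B=0,\qquad z_0=(a,0,0),\quad 0<a\le\lambda .
\]
Then $z^\sharp=0$. For all $\eps\le1$ and $\beta\le\beta_1$, the solution of \eqref{EM}, \eqref{data} is analytic on $[0,1]$, and for $C_0/\kappa\le t\le1$,
\begin{equation}\label{tail}
\sum_{|k|\ge c\kappa t}\Big(|\widehat{\xi_\pm}(t,k)|^2+|\eps\widehat E(t,k)|^2\Big)\ge c\,a^2 .
\end{equation}
Consequently, along any sequence with $\beta^2/\eps\to\infty$, and for every $t\in(0,1]$:
\begin{enumerate}
\item[(i)] if $a$ is fixed, $(\xi_\pm,\eps E)(t)$ is unbounded in $H^s$ for every $s>0$, and no filtering by unitary Fourier multipliers makes it precompact in $L^2$;
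\item[(ii)] if $a=\exp(-o(\beta^2/\eps))$, then $|\xi_\pm(t)|_{r'}+|\eps E(t)|_{r'}\to\infty$ for every $r'>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\beta=\eps$ on $\T^3$, Corollary \ref{C1} is \cite[Theorem 1.1]{GIRR}, up to an arbitrarily small loss of radius. For these solutions, Theorems \ref{T2} and \ref{T3}(i) add to \cite[Theorem 1.2]{GIRR} the rate $O(\eps)$ in analytic norm, with no extraction of subsequences. The correctors $d_{0,-},d_{1,-},d_{2,-}$ of that paper correspond to the constant, irrotational and solenoidal parts of $\Lambda u/2\ii$. The statement on $\R^3$ confirms the expectation expressed in \cite[Remark 1.7]{GIRR}.
\end{remark}

\begin{remark}
The rate $\eps$ is optimal, because $\av{\rho(0)-\rho'(0)}=\eps\dv\Im z_0$. The first bound in Theorem \ref{T3} gives, on $\T^3$, strong convergence of $e^{\ii t\Lambda/\eps}z$ along subsequences for any behaviour of $d$. For fixed $\beta$, Theorem \ref{T2} and Remark \ref{R:states} show that every periodic analytic solution of the relativistic neutral model is, for a short time, a limit of solutions of \eqref{EM} at rate $O(\eps)$.
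\end{remark}

\begin{remark}
As in \cite{GIRR}, the momenta are bounded and the results are local in time. On $\R^3$ we treat only $\beta\le\beta_0(M)$. We do not decide whether a weak form of the limit survives for waves of amplitude $O(1)$ when $\kappa\to\infty$. Theorem \ref{T4} excludes the strong form.
\end{remark}

\subsubsection{Discussion of proofs}
The magnetic estimates of \cite{GIRR} use the smoothing effect of $\Lambda^{-1}$, which disappears as $d\to0$. We work instead with the canonical momenta and split the vector potential into a slow part, defined by \eqref{amp}, and a wave. In a suitable gauge the system becomes \eqref{red} below. Apart from a skew-adjoint operator, this system contains terms that lose one derivative and are bounded uniformly in all parameters, and one term of order zero with coefficient $\kappa$.

That last term produces a growth $e^{C\kappa t}$, which is harmless for bounded $\kappa$. In general we need a non-oscillating approximate solution with error $e^{-c/\eps}$. We obtain it from a single contraction in an algebra of power series in $t$, in which $\eps\partial_t$ is small after truncation at order $c/\eps$. In our gauge the forcing of the slow variables is linear in the wave, up to relativistic terms. One integration by parts then gives the rate $\eps$, with no small divisors.

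\subsection{Plan of the paper}
Section \ref{S2} collects the functional estimates. Theorem \ref{T1} and Corollary \ref{C1} are proved in Section \ref{S3}, Theorems \ref{T2} and \ref{T3} in Section \ref{S4}, and Theorem \ref{T4} in Section \ref{S5}. The Appendix contains the proofs of Lemmas \ref{L:rel} and \ref{L:pairs}.

\section{Technical inequalities}\label{S2}

Constants may depend on $r,M,\beta_1,L$ and on the radii chosen, but not on $\eps,\beta,d,\mu$. With $\Gamma=\sqrt{1+\beta^2\xi\cdot\xi}$, we write
\[
\gamma(\xi)=\frac{\Gamma-1}{\beta^2}=\frac{\xi\cdot\xi}2+\beta^2h(\xi),\qquad h=-\frac{(\xi\cdot\xi)^2}{2(1+\Gamma)^2},\qquad v=\nabla\gamma=\xi+\beta^2g,\qquad g=\nabla h .
\]
A time-independent linear operator $\sK$ is \emph{local} if $|\widehat{\sK u}|\le\nu*|\widehat u|$ for a positive measure $\nu$. Its \emph{size} is $\int e^{r_0|k|}d\nu$. Bounded Fourier multipliers are local. So is multiplication by a function with finite norm $|\cdot|_{r_0}$, which may depend on $\Theta$.

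\begin{lemma}\label{L:rel}
There are $\beta_0(M)$ and $r_0$ as in Theorem \ref{T1}, and $c_0>0$, such that the following holds. Let $d\in[0,\infty]$, $\beta\in[0,\beta_1]$, $|\rho^0|_r+|w^0|_r\le M$, $\rho^0\ge0$ and $\av{\rho^0}=1$.
\begin{enumerate}
\item[(i)] For $R>0$ and $\varrho=\min(R,c_0/\beta)$, one has
$\sum_{\mathbf n\in\mathbb N^3}\varrho^{|\mathbf n|}|(\partial^{\mathbf n}h)(w^0)|_{r_0}/\mathbf n!\le C(R)$.
The same bound holds with $\partial\gamma/\partial(\beta^2)$ in place of $h$.
\item[(ii)] Let $\Omega=\av{\rho^0\nabla v(w^0)}$. The operator $\sK=\big(1-\Lambda^{-2}(1-\Omega)\big)^{-1}$ is local, of size at most $C$.
\end{enumerate}
\end{lemma}

We use three pairs of Banach spaces $X\subset X'$. Let $0<r_2<r_1\le r_0$.
\begin{enumerate}
\item[(a)] The norms of $X$ and $X'$ are $\|\cdot\|_{r_1}$ and $\|\cdot\|_{r_2}$.
\item[(b)] Let $r(t)=r_1-(r_1-r_2)t/T$. The norm $\|u\|_X$ is the least mass of a measure $\nu$ such that $e^{r(t)|k|}|\widehat u(t)|\le\nu$ on $[0,T]$. The norm of $X'$ is defined in the same way with the weight $e^{r(t)|k|}/(1+r_2|k|)$. Thus $\|u\|_{r_2}\le\|u\|_X\le\|u\|_{r_1}$.
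\item[(c)] The elements are series $u=\sum_{n\ge0}u_n(x)t^n$. For $0<\tau\le1$ and $m_n(k)=n!\sum_{j\ge0}(r_0|k|)^j/(n+j)!$, we set
\[
\|u\|_X=\sum_n\tau^n\!\int m_n\,|\widehat u_n|(dk),\qquad
\|u\|_{X'}=\sum_n\tau^n\!\int\frac{m_{n+1}}{n+1}\,|\widehat u_n|(dk).
\]
We denote by $\Pi_N$ the projection onto the terms $t^ne^{\ii k\cdot x}$ with $n+1+r_0|k|\le N$.
\end{enumerate}

\begin{lemma}\label{L:pairs}
In each pair, with $C$ independent of $T$ and $\tau$,
\begin{equation}\label{alg}
\|uu'\|_X\le\|u\|_X\|u'\|_X,\qquad \|uu'\|_{X'}\le\|u\|_X\|u'\|_{X'},\qquad \|u\|_{X'}+\|\nabla u\|_{X'}\le C\|u\|_X .
\end{equation}
The maps $\Re$, $\Im$, $\av\cdot$ have norm at most one on $X$ and $X'$, and a local operator has norm at most its size. In (b), if $e^{-t\cL}$ is a group of unitary Fourier multipliers and $\chi(t)>0$ is nonincreasing, then
\begin{equation}\label{duh}
\Big\|\chi(t)\int_0^te^{-(t-s)\cL}f(s)\,ds\Big\|_X\le CT\|\chi f\|_{X'} .
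\end{equation}
In (c),
\begin{equation}\label{tay}
\Big\|\int_0^tu\,ds\Big\|_X=\tau\|u\|_{X'},\qquad \|\partial_tu\|_{X'}\le\tau^{-1}\|u\|_X,\qquad \|\Pi_Nu\|_X\le N\|u\|_{X'} .
\end{equation}
Moreover, for $r_*<r_0$ there is $c>0$ such that, on the time interval $[0,c\tau]$,
\begin{equation}\label{eval}
\|u\|_{r_*}\le\|u\|_X,\qquad\|u\|_{r_*}\le C\|u\|_{X'},\qquad\|(1-\Pi_N)u\|_{r_*}\le Ce^{-cN}\|u\|_{X'} .
\end{equation}
\end{lemma}

Estimate \eqref{duh} gives the following form of the Cauchy--Kovalevskaya theorem.

\medskip\noindent\textbf{(CK)} \emph{Suppose that, in pair (b), a map $\cN$ is bounded and Lipschitz from a ball of $X$ to $X'$, uniformly in $T$. Then for small $T$, Duhamel's formula for $\partial_tU+\cL U=\cN(U)$ is a contraction, and it has a solution whenever the free evolution lies in the half ball. If two elements of the ball satisfy that formula up to errors $f_1,f_2$, their distance in $\|\cdot\|_{r_2}$ is at most $2\|f_1-f_2\|_{r_1}$.}
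\medskip

Fix a neutral state $S^0$ with $|S^0|_r\le M$, and put $p^0=w^0+A^0$ and $Y^0=(\rho^0,p^0)$. Our unknown will be $U=(Y,z)$, where $Y=(\rho,p)=Y^0+y$ is real and $z=W+\ii\cE$ does not depend on $\Theta$. For a small $\delta>0$ fixed in Lemma \ref{L:A}, let $R_\beta=\min(5M,\delta/\beta)$ and
\[
\mathcal U=\{U:\ \|y\|_X\le\delta,\ \|z\|_X\le R_\beta\}.
\]
A \emph{word} is an expression built from $1$ and the components of $y,W,\cE$ by products, averages, local operators and at most one derivative $\partial_{x_j}$. Its size is the product of the sizes of its local operators. A series of words is a \emph{regular map} if
\[
\sum(\text{size})\,(2\delta)^{\deg_y}(2R_\beta)^{\deg_z}\le C .
\]
It has \emph{order zero} if it contains no derivative.

\begin{lemma}\label{L:reg}
In each pair, a regular map $\cN$ is bounded and Lipschitz from $\mathcal U$ to $X'$. In (a) and (b), for every continuous function $\chi(t)>0$,
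\[
\|\chi(\cN(U_1)-\cN(U_2))\|_{X'}\le C\|\chi(U_1-U_2)\|_X .
\]
If $\cN$ has order zero, $X'$ can be replaced by $X$. If all its words have degree at least two, its Lipschitz constant on $\{\|y\|_X+\|z\|_X\le\eta\}$ is at most $C\eta$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:pairs}, each word is a multilinear map from $X$ to $X'$, of norm at most $C$ times its size. If it has no derivative, it maps into $X$. The difference of its values at $U_1$ and $U_2$ is a sum of $\deg$ terms, each with $U_1-U_2$ in one slot, and the scalar $\chi(t)$ can be moved into that slot. The factor $\deg$ is absorbed by $2^{\deg}$. Finally, $R_\beta\ge\min(5M,\delta/\beta_1)$ is bounded below.
\end{proof}

The slow part of the vector potential is defined by the next lemma.

\begin{lemma}\label{L:A}
For small $\delta$ there is a regular map $\cA(Y)$ of order zero, with $\cA(Y^0)=A^0$, which solves
\begin{equation}\label{ell}
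A=\Lambda^{-2}\big(A+\av{\sigma\,v(p-A)}\big),\qquad\sigma=\rho/\av\rho .
\end{equation}
There is $\delta_1>0$ such that, if $\|y\|_X\le\delta$, $\|A-A^0\|_X\le\delta_1$, and $A$ solves \eqref{ell} up to an error $f$, then $\|A-\cA(Y)\|_X\le C\|f\|_X$. The maps $\sigma$, $h(p-\cA+W)$ and $g(p-\cA+W)$ are regular of order zero. If $\cN$ is regular, so is $D\cA(Y)\cN$.
\end{lemma}

\begin{proof}
Put $\widetilde A=A-A^0$. Expand $1/\av\rho$ as a geometric series and $v$ as a Taylor series at $w^0$, and subtract \eqref{amp}. The terms linear in $\widetilde A$ on the right are $\Lambda^{-2}(1-\Omega)\widetilde A$. Hence \eqref{ell} is equivalent to
\[
\widetilde A=\sK\Lambda^{-2}\big(\ell(y)+q(y,\widetilde A)\big).
\]
Here $\ell$ is linear, and $q$ is a series of words of degree at least two which converges on a ball of fixed radius, by Lemma \ref{L:rel}. Iteration gives a formal series in $y$. It is majorized by the solution $a(s)$, $a(0)=0$, of
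\[
a=Cs+\frac{C(s+a)^2}{1-C(s+a)},
\]
which is analytic at $s=0$ by the implicit function theorem. We choose $\delta$ so that it converges at $s=4\delta$. Then $\cA$ is regular, and so is $D\cA(Y)\cN$, which is obtained by inserting $\cN$ in one slot.

The Lipschitz constant of $q$ on a ball of radius $\delta_1$ is $O(\delta_1)$. This gives the stability estimate, once $\delta_1$ is small and $\delta\ll\delta_1$. Finally, the series $p-\cA+W-w^0$ is majorized by $C\delta+2R_\beta$. This is bounded, and it is at most $C\delta/\beta$ because $\beta\le\beta_1$. For small $\delta$ it is less than $c_0/(2\beta)$, and Lemma \ref{L:rel}(i) applies.
\end{proof}

\section{Local-in-time solutions, uniform in $\eps$ and $\beta$}\label{S3}

\subsection{Slow and fast variables}
To $U\in\mathcal U$ we associate
\begin{equation}\label{dict}
\begin{aligned}
&w=p-\cA(Y),&& b=\bar B+\curl\cA(Y),&& J=\av{\sigma v(w)},\\
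&\xi=w+W,&& B=b-\curl W,&& \eps E=\Lambda\cE .
\end{aligned}
\end{equation}
By \eqref{ell}, $J=d^2\curl b$, so $\dv J=0$. We also set
\begin{align*}
H&=\av{\sigma(g(\xi)-g(w))},\qquad V=\av{\sigma v(\xi)}=J+W+\beta^2H,\\
F(Y,W)&=\Big(-\dv(\rho v(\xi)),\ -\nabla\big(\gamma(\xi)-\tfrac12|W|^2\big)+v(\xi)\wedge(\bar B+\curl p)\Big),\\
G&=D\cA(Y)F-\tfrac12\nabla|W|^2-\ii\Lambda^{-1}(V\dv\cE).
\end{align*}
By Lemma \ref{L:A}, $F$ and $G$ are regular. The map $H$ is regular of order zero, and each of its words contains $W$. Consider the system
\begin{equation}\label{red}
\partial_tY=F,\qquad \partial_tz+\frac{\ii}{\eps}\Lambda z=G-\ii\kappa\Lambda^{-1}H,
\end{equation}
with the data
\begin{equation}\label{reddata}
Y(0)=\big((1+\eps\dv\Im z_0)\rho^0,\ p^0\big),\qquad z(0)=z_0 .
\end{equation}

\begin{lemma}\label{L:equiv}
If $U\in\mathcal U$ solves \eqref{red}, \eqref{reddata}, then $(\rho,\xi,E,B)$ solves \eqref{EM}, \eqref{data}.
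\end{lemma}

\begin{proof}
We have $\sigma(0)=\rho^0$, hence $\cA(Y(0))=A^0$, and \eqref{data} follows. The real and imaginary parts of the equation for $z$ are
\begin{align}
\partial_t(\cA-W)&=-E+\tfrac12\nabla|W|^2,\label{re}\\
\eps^2\partial_tE&=-\Lambda^2W-\beta^2H-\eps V\dv\cE .\label{im}
\end{align}
Faraday's law is the curl of \eqref{re}. The momentum equation follows from \eqref{re}, the equation for $p$, and the identities
\[
\xi=p-(\cA-W),\qquad \bar B+\curl p=B+\curl\xi,\qquad \nabla(\gamma(\xi))-v(\xi)\wedge\curl\xi=v(\xi)\cdot\nabla\xi .
\]
Since $\Lambda^2W=W+J-d^2\curl B$, equation \eqref{im} reads
\[
\eps^2\partial_tE=d^2\curl B-(1+\eps\dv\cE)V .
\]
The current is $\av\rho V$, and $\eps^2\dv E=\eps\dv\cE$. Therefore $D=\av\rho-1-\eps\dv\cE$ solves $\partial_tD+\dv(DV)=0$ with $D(0)=0$. So $D=0$, which gives both Gauss's law and Amp\`ere's law.
\end{proof}

\subsection{A non-oscillating approximate solution}

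\begin{proposition}\label{P:slow}
Let $r_*<r_0$. There are $T_1,c_1,C>0$ and a function $U^a=(Y^a,z^a)$ on $[0,T_1]$ such that
\[
\|Y^a-Y^0\|_{r_*}\le\delta/2,\qquad\|z^a\|_{r_*}\le C\eps .
\]
It solves \eqref{red} up to an error $f^a$ in the second equation, with $\|f^a\|_{r_*}\le Ce^{-c_1/\eps}$. It satisfies \eqref{reddata} with $z_0$ replaced by $z^\sharp:=z^a(0)$. If $F(Y^0,0)=0$, then $U^a=(Y^0,0)$.
\end{proposition}

\begin{proof}
We work in pair (c). The second equation of \eqref{red} can be written
\[
z+\beta^2\Lambda^{-2}H=-\ii\eps\Lambda^{-1}(G-\partial_tz).
\]
We shall solve it with the right-hand side replaced by
\[
Z=-\ii\eps\Lambda^{-1}\Pi_N(G-\partial_tz).
\]
Write $\beta^2H=(\Omega-1)W+H_2$. Each word of $H_2$ contains $W$ and has degree at least two, and $W+\beta^2\Lambda^{-2}H=\sK^{-1}W+\Lambda^{-2}H_2$. We therefore look for a fixed point of
\begin{align*}
y&\mapsto\big(\eps\rho^0\,\Pi_N\dv\cE|_{t=0},\ 0\big)+\int_0^tF\,ds,\\
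W&\mapsto\sK\big(\Re Z-\Lambda^{-2}H_2\big),\qquad\quad\cE\mapsto\Im Z .
\end{align*}
Consider the ball $\|y\|_X+\|z\|_X\le\eta$, with $\eta\le\delta/2$ so small that the ball lies in $\mathcal U$. By Lemma \ref{L:reg} and \eqref{tay}, on this ball the map is bounded by $C(\eta^2+\tau+\eps N/\tau)$, and its Lipschitz constant is at most $C(\eta+\tau+\eps N/\tau)$. We fix $\eta$ small, then $\tau$ small, and then take $N=c_2/\eps$ with $c_2$ small. The map is then a contraction of the ball. Let $U^a$ be its fixed point. If $F(Y^0,0)=0$, then $G(Y^0,0)=0$, and the fixed point is $y=z=0$.

Since $\cE=\Im Z$ lies in the range of $\Pi_N$, \eqref{reddata} holds. The first equation of \eqref{red} holds exactly. The error in the second one is $f^a=-(1-\Pi_N)(G-\partial_tz)$, and $\|G-\partial_tz\|_{X'}\le C$ because $\tau$ is now fixed. Let $T_1=c\tau$ as in \eqref{eval}. Then \eqref{eval} gives the bounds on $Y^a$ and $f^a$, as well as $\|Z\|_{r_*}\le C\eps$. Finally, $\|H_2\|_{r_*}\le C\eta\|W\|_{r_*}$. For $\eta$ small, the equation for $W$ thus gives $\|W\|_{r_*}\le C\|Z\|_{r_*}\le C\eps$.
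\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Condition \eqref{prep} becomes weaker when $L$ decreases, so we may assume $L\beta_1^2\le c_1$. We work in pair (b), with $r'<r_2<r_1<r_*$ and $T\le T_1$. Set
\[
\cL=(0,\ii\Lambda/\eps),\qquad\cN=(F,G),\qquad\mathcal H=(0,-\ii\Lambda^{-1}H).
\]
The difference $\widetilde U=U-U^a=(\widetilde Y,\widetilde z)$ must solve
\begin{equation}\label{fix}
\widetilde U(t)=e^{-t\cL}\widetilde U(0)+\int_0^te^{-(t-s)\cL}\Big[\cN(U)-\cN(U^a)+\kappa\big(\mathcal H(U)-\mathcal H(U^a)\big)-(0,f^a)\Big]ds,
\end{equation}
where $\widetilde U(0)=(\eps\rho^0\dv\Im(z_0-z^\sharp),\,0,\,z_0-z^\sharp)$. Let
\[
\chi(t)=\exp\Big(L\kappa\Big(1-\frac t{2T}\Big)\Big),\qquad
\mathcal B=\big\{\widetilde U:\ \|\chi\widetilde U\|_X\le4M,\ \|\widetilde Y\|_X\le\delta/2\big\}.
\]
For $\widetilde U\in\mathcal B$ we have
\begin{equation}\label{zsmall}
\|z\|_X\le C\eps+4Me^{-L\kappa/2}.
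\end{equation}
Since $\beta e^{-L\kappa/2}=\sqrt{\eps\kappa}\,e^{-L\kappa/2}\le\sqrt{\eps/L}$, the right-hand side is at most $R_\beta$ for small $\eps$. Hence $U\in\mathcal U$.

We estimate the terms of \eqref{fix} in the norm $\|\chi\,\cdot\|_X$. By \eqref{prep}, the first term is at most $(1+C\eps)M\le2M$. By \eqref{duh} and Lemma \ref{L:reg}, the term containing $\cN$ is Lipschitz in $\widetilde U$ with constant $CT$. The map $\mathcal H$ has order zero, and
\[
\kappa\int_0^t\frac{\chi(t)}{\chi(s)}\,ds\le\frac{2T}L .
\]
So the term containing $\mathcal H$ is Lipschitz with constant $CT/L$, whatever the size of $\kappa$. The last term is at most $CTe^{L\kappa-c_1/\eps}\le CT$. Finally, the $Y$ component of the right-hand side of \eqref{fix} is at most $C(\eps+T)$ in $X$.

For small $T$ and $\eps_0$, \eqref{fix} is therefore a contraction of $\mathcal B$. By Lemma \ref{L:equiv} its fixed point gives a solution of \eqref{EM}, \eqref{data}. The bounds \eqref{bounds} follow from \eqref{dict} and from $\av\rho-1=\eps\dv\cE$.

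For uniqueness, fix $\eps$ and $\beta$ and take two analytic solutions. On thin complex strips $|\Im x|<s$ both are bounded and satisfy $|\Im\xi|\le1/(2\beta)$, a region where $v$ is holomorphic. In the supremum norms on these strips, the right-hand side of the evolution equations in \eqref{EM} is Lipschitz from width $s$ to width $s'<s$, with constant $C_{\eps,\beta}/(s-s')$. This is the hypothesis under which the abstract Cauchy--Kovalevskaya theorem \cite{Nis} gives uniqueness. \qed

\subsection{Proof of Corollary \ref{C1}}
Fix $r'<r_*<\tilde r<r$, and let $\cE_0=\eps\Lambda^{-1}E(0)$. By Gauss's law $\av{\rho(0)}=1+\eps\dv\cE_0$. So $\rho^0=\rho(0)/\av{\rho(0)}$ satisfies $|\rho^0|_{\tilde r}\le2M$ for small $\eps$. Put $p^0=\xi(0)+A_0$. Since $\beta^2\le\kappa_1\eps$ is small, the equation
\[
A^0=\Lambda^{-2}\av{\rho^0\big(p^0+\beta^2g(p^0-A^0)\big)}
\]
is solved by contraction in the norm $|\cdot|_{\tilde r}$. It is \eqref{amp} for $w^0=p^0-A^0$. With $z_0=A^0-A_0+\ii\cE_0$ the data have the form \eqref{data}, and $|S^0|_{\tilde r}+|z_0|_{\tilde r}\le M'$ for some $M'=M'(M)$.

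We apply Theorem \ref{T1} with radius $\tilde r$, $L=1$, the bound $M''=(M'+1)e^{\kappa_1}$, and $\beta_1=\beta_0(M'')$. For small $\eps$ we have $\beta\le\beta_1$ and $|z^\sharp|_{r_*}\le1$, so \eqref{prep} holds. \qed

\section{Derivation of e-MHD and of the correctors}\label{S4}

We use the solution $U$ of Section \ref{S3}, with $r_2>r'$. In this section $O(\eps)$ and $O(\Delta)$ refer to a norm $\|\cdot\|_{\tilde r}$ with $\tilde r>r'$. The radius $\tilde r$ and the time $T$ are reduced finitely many times, the radius by arbitrarily small amounts. In particular these symbols are stable under spatial differentiation. By \eqref{red} and Lemma \ref{L:reg}, $\partial_tY$, $\partial_t\cA(Y)$ and $\partial_tw$ are $O(1)$.

\subsection{The limit system: proof of Theorem \ref{T2}}

\emph{Step 1: existence.} Let $\cA'$ and $F'$ be the maps associated with $S'$ and $(d',\beta')$. By (CK), the equation
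\begin{equation}\label{slow}
\partial_tY'=F'(Y',0)
\end{equation}
has a solution $Y'=(\rho',p')$ starting from the data given by $S'$. Put $A'=\cA'(Y')$, $w'=p'-A'$, $E'=-\partial_tA'$ and $b'=\bar B'+\curl A'$. Taking the divergence of \eqref{ell} shows that $\av{\rho'}$ is transported by a solenoidal field, so $\av{\rho'}=1$. The other equations of \eqref{lim} follow as in Lemma \ref{L:equiv}.

Conversely, given an analytic solution of \eqref{lim}, define its potential by $\partial_tA'=-E'$ and put $p'=w'+A'$. By Lemma \ref{L:A}, $(\rho',p')$ solves \eqref{slow} as long as it stays near its initial value. Uniqueness follows from (CK) and continuation.

\medskip\noindent\emph{Step 2: the wave acts weakly on $Y$.} The first bound in \eqref{wave} is \eqref{zsmall}. Since $\beta^2e^{-L\kappa/2}=\eps\kappa e^{-L\kappa/2}\le C\eps$, it implies
\begin{equation}\label{b2z}
\beta^2z=O(\eps).
\end{equation}
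Hence $\beta^2H=O(\eps)$, and \eqref{im} gives
\begin{equation}\label{Wdt}
W=-\eps\Lambda^{-1}\partial_t\cE+O(\eps).
\end{equation}
This proves the second bound in \eqref{wave}. Thanks to the term $\frac12|W|^2$ in $F$,
\[
F(Y,W)-F(Y,0)=\big(-\dv(\rho W),\ -\nabla(w\cdot W)+W\wedge(\bar B+\curl p)\big)+\beta^2F_2,
\]
where $F_2$ is regular and each of its words contains $W$. By \eqref{b2z}, $\beta^2F_2=O(\eps)$. The first term is linear in $W$, and the time derivatives of its coefficients are $O(1)$. We insert \eqref{Wdt} and integrate by parts in time, and obtain
\begin{equation}\label{Yeq}
Y(t)=Y^0+\int_0^tF(Y,0)\,ds+O(\eps).
\end{equation}

\medskip\noindent\emph{Step 3: comparison.} All the quantities in \eqref{rate} are bounded, so we may assume that $\Delta$ is small. Then $Y'-Y^0$ and $A'-A^0$, which are $O(\Delta+T)$, lie in the balls of Lemma \ref{L:A}. The symbols of $\Lambda^{-2}$ for $d$ and $d'$ differ by at most
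\[
\frac{|d^2-d'^2|\,|k|^2}{(1+d^2|k|^2)(1+d'^2|k|^2)}\le\vartheta|k|^2 ,
\]
where on $\T^3$ we use $|k|\ge1$ for $k\ne0$. By Lemma \ref{L:rel}(i), $\gamma(w')$ and $v(w')$ change by $O(|\beta^2-\beta'^2|)$ when $\beta'$ is replaced by $\beta$. So $A'$ solves \eqref{ell}, for $Y'$ and the parameters $(d,\beta)$, up to $O(\Delta)$. Lemma \ref{L:A} gives $A'=\cA(Y')+O(\Delta)$, and hence $F'(Y',0)=F(Y',0)+O(\Delta)$.

Thus $Y'$ satisfies \eqref{Yeq} with an error $O(\Delta)$, and (CK) gives $Y-Y'=O(\Delta)$. It follows that $w-w'$ and $b-b'$ are $O(\Delta)$. By \eqref{dict}, this is \eqref{rate}. \qed

\begin{remark}\label{R:states}
Lemma \ref{L:rel} does not use \eqref{amp}. Given a state $S'$ for $(d',\beta')$, we may therefore keep its $\rho$ and $p$, and solve \eqref{ell} for nearby parameters $(d,\beta)$ by the contraction in the proof of Lemma \ref{L:A}. By Step 3, the inhomogeneous term is $O(\vartheta+|\beta^2-\beta'^2|)$. This gives a state $S^0$ for $(d,\beta)$ at that distance from $S'$, in any radius less than $r_0$.
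\end{remark}

\subsection{The wave equation to leading order}
From now on $\beta^2\le\kappa_1\eps$. The bound on $\partial_t(e^{\ii t\Lambda/\eps}z)$ in Theorem \ref{T3} is immediate from \eqref{red}.

\begin{lemma}\label{L:lead}
If $\beta'=0$, then
\begin{equation}\label{lead}
\partial_tz+\frac\ii\eps\Lambda z=\Lambda^{-2}(J'\wedge b'-\dv\Sigma')+\cQ(z)+\frac{\ii\kappa}2\Lambda^{-1}\mathcal C(W)+O(\Delta),
\end{equation}
where $\mathcal C(W)=(\tr\Sigma'+2\Sigma')W+|W|^2W+|W|^2J'+2(J'\cdot W)W$.
\end{lemma}

\begin{proof}
Equation \eqref{ell} reads $\cA=\Lambda^{-2}\av{\sigma(p+\beta^2g(w))}$. Since $\av{\partial_t\sigma}=0$ and $\beta^2=O(\eps)$,
\[
D\cA(Y)F=\partial_t\cA=\Lambda^{-2}\av{w\,\partial_t\sigma+\sigma\,\partial_tp}+O(\eps).
\]
We have $\av\rho=1+O(\eps)$ and $\partial_t\av\rho=-\dv W+O(\eps)$. Hence, up to $O(\eps)$,
\begin{align*}
\partial_t\sigma&=-\dv(\sigma w)-W\cdot\nabla\sigma,\\
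\partial_tp&=-w\cdot\nabla w+w\wedge b-w\cdot\nabla W-W\cdot\nabla w-w\wedge\curl W+W\wedge b .
\end{align*}
Using $\av{\sigma w}=J+O(\eps)$ and the formula for $\nabla(J\cdot W)$, we get
\[
\av{w\,\partial_t\sigma+\sigma\,\partial_tp}=J\wedge b-\dv\av{\sigma w\otimes w}-\nabla(J\cdot W)+W\wedge(b+\curl J)+O(\eps).
\]
Moreover $V=J+W+O(\eps)$ and $g(\xi)=-\frac12|\xi|^2\xi+O(\eps)$. We insert these formulas in \eqref{red} and use $\Lambda^{-2}\nabla=\nabla$. Finally we replace $(\sigma,w,b)$ by $(\rho',w',b')$, which costs $O(\Delta)$.
\end{proof}

\subsection{Equations for the correctors: proof of Theorem \ref{T3}}

\emph{Part (i).} Here $\kappa=\eps/d^2$, so the term containing $\mathcal C$ in \eqref{lead} is $O(\eps)$. The map $\cQ$ is polynomial and has one derivative. Since $e^{\ii s\Lambda}$ is an isometry of $X$ and $X'$, the maps $\cQ_s(u)=e^{\ii s\Lambda}\cQ(e^{-\ii s\Lambda}u)$ satisfy the hypothesis of (CK) uniformly in $s$.

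Split the argument and the value of $\cQ_s$ into their curl-free and transverse parts. The Fourier transform of $\cQ_s(u)$ is then a finite sum of convolutions of two factors, at frequencies $\ell$ and $\ell'$. Each factor is a component of $u$, $\bar u$, $J'$ or $b'$. Each convolution has a symbol bounded by $C(1+|\ell|+|\ell'|)$, and a phase $e^{\ii s\Phi}$ with
\[
\Phi=\omega_0(\ell+\ell')\pm\omega_1(\ell)\quad\text{or}\quad\Phi=\omega_0(\ell+\ell')\pm\omega_1(\ell)\pm\omega_2(\ell'),
\qquad\omega_j(k)\in\big\{1,\sqrt{1+d^2|k|^2}\big\}.
\]
By dominated convergence $\overline\cQ$ exists, and it is obtained by restricting these integrals to $\{\Phi=0\}$. It obeys the same bounds as $\cQ_s$, so (CK) gives the solution $u$.

The Fourier transforms of $u,\bar u,J',b'$ and of their time derivatives are dominated by one measure $\nu$, independent of $\eps$, with $\int e^{\tilde r|k|}d\nu\le C$. Let $r'<r''<\tilde r$. An integration by parts in time bounds
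\[
\Big\|\int_0^t\big(\cQ_{s/\eps}(u)-\overline\cQ(u)\big)\,ds\Big\|_{r''}
\]
by a finite sum of terms
\begin{equation}\label{varpi}
C\iint_{\Phi\ne0}\min\Big(1,\frac\eps{|\Phi|}\Big)(1+|\ell|+|\ell'|)\,e^{r''(|\ell|+|\ell'|)}\,d\nu(\ell)\,d\nu(\ell').
\end{equation}
These tend to zero by dominated convergence. The first term on the right of \eqref{lead}, multiplied by $e^{\ii t\Lambda/\eps}$, has a time integral $O(\eps)$ because $\Lambda\ge1$. So $e^{\ii t\Lambda/\eps}z$ and $u$ both solve the integral form of $\partial_t\zeta=\cQ_{t/\eps}(\zeta)$, $\zeta(0)=u_0$, up to $O(\Delta')$ and \eqref{varpi}. The estimate follows from (CK).

On $\T^3$, let $d^2=m/n$ with $m,n$ integers. Then $n\Phi$ is a signed sum of at most three square roots of integers. It is thus an algebraic integer of degree at most $8$, and its conjugates are bounded by $C_d(1+|\ell|+|\ell'|)$. If $\Phi\neq0$, the product of these conjugates is a nonzero integer. Hence $|\Phi|\ge c_d(1+|\ell|+|\ell'|)^{-7}$, and \eqref{varpi} is at most $C_d\eps$.

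On $\R^3$, we have shown that $B-b'=-\Re(e^{-\ii t\Lambda/\eps}\curl u)+o(1)$ uniformly. The field $\curl u(t)$ is transverse, and for $t\in[0,T]$ its Fourier transform ranges over a compact subset of $L^1$. For $\varphi\in C_c^\infty$, stationary phase gives
\[
\sup_x\Big|\int e^{\ii k\cdot x-\ii s\sqrt{1+d^2|k|^2}}\varphi(k)\,dk\Big|\to0\qquad(s\to\infty),
\]
because the Hessian of the phase is nondegenerate. By density this holds uniformly on compact subsets of $L^1$. We conclude by taking $s=t/\eps\ge t_0/\eps$.

\medskip\noindent\emph{Part (ii).} Now $J'=0$ and $\Delta\ge\eps+d^2$. The symbols of $\Lambda-1$, $\Lambda^{-1}-1$ and $\Lambda^{-2}-1$ are bounded by $d^2|k|^2$. So the right-hand side of \eqref{lead} equals
\[
-\dv\Sigma'+W\wedge b'-\tfrac12\nabla|W|^2-\ii W\dv\cE+\tfrac{\ii\kappa}2\big[(\tr\Sigma'+2\Sigma')W+|W|^2W\big]+O(\Delta).
\]
Put $z=e^{-\ii t/\eps}\zeta$. Then
\[
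\partial_t\zeta+\ii\mathcal D\zeta=\sum_{j=-2}^4e^{\ii jt/\eps}P_j(\zeta)+O(\Delta),
\]
where the $P_j$ are polynomials in $\zeta,\bar\zeta$ with at most one derivative. The terms of even degree contribute only to odd $j$. The coefficient of $e^{-\ii t/\eps}$ is $\zeta/2$ in $W$, and $(2|\zeta|^2\zeta+(\zeta\cdot\zeta)\bar\zeta)/8$ in $|W|^2W$. Hence $P_0$ is the right-hand side of \eqref{NLS}.

The solution $u$ of \eqref{NLS} exists by (CK). We have $\eps\mathcal D=\Lambda-1$ and $\eps\partial_tu=O(\eps+d^2)$. So for $j\ne0$ an integration by parts gives
\[
\int_0^te^{-\ii(t-s)\mathcal D}e^{\ii js/\eps}P_j(u)\,ds=O(\eps+d^2).
\]
Thus $u$ satisfies Duhamel's formula for $\zeta$ up to $O(\Delta')$, and (CK) concludes the proof. For fixed $\kappa$ we have $d^2=\eps/\kappa$, and the symbol of $(\Lambda-1)/\eps-\frac1{2\kappa}\curl\curl$ is bounded by $\eps|k|^4/\kappa^2$. Changing $\mathcal D$ therefore adds only an error $O(\eps)$. \qed

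\section{Optimality: proof of Theorem \ref{T4}}\label{S5}

The state $S^0$ carries no current and $F(Y^0,0)=0$. So $z^\sharp=0$ by Proposition \ref{P:slow}.

We look for a solution depending only on $t$ and $x_1$, of the form
\[
\rho_\pm=\rho,\qquad\xi_\pm=(\xi_1,\pm q,0),\qquad E=(E_1,0,0),\qquad B=0 .
\]
The transverse currents of the two layers cancel. Let $\mathsf X(t,y)$ be the position of the particle starting from $x_1=y$. Along its path $q=\lambda\sin y$. By the laws of Gauss and Amp\`ere, the derivative of $\eps^2E_1$ along the path is $-v_1$. Write $(\xi_1,\eps E_1)(t,\mathsf X)=a(P,Q)(t/\eps)$. Then
\begin{equation}\label{ode}
\dot P=Q,\qquad\dot Q=-\frac P{\sqrt{1+s+\varsigma P^2}},\qquad(P,Q)(0)=(1,0),
\end{equation}
with $s=\beta^2\lambda^2\sin^2y$ and $\varsigma=\beta^2a^2$, and
\[
\mathsf X=y-\eps aQ,\qquad\rho(t,\mathsf X)=1/\partial_y\mathsf X .
\]
Conversely, these formulas define an analytic solution of \eqref{EM} as long as $\partial_y\mathsf X>0$.

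System \eqref{ode} is an oscillator in a convex potential. Its period $\mathsf T(s,\varsigma)$ is smooth near $(0,0)$, and $\mathsf T(s,0)=2\pi(1+s)^{1/4}$. So
\[
(P,Q)(t/\eps)=\Psi\Big(\frac t{\eps\mathsf T(s,\varsigma)};s,\varsigma\Big),
\]
where $\Psi$ is smooth, $1$-periodic in its first argument $\theta$, and $\Psi(\theta;0,0)=(\cos2\pi\theta,-\sin2\pi\theta)$. We choose $\lambda\le1$ with $\beta_1\lambda$ small. Then $|\partial_\theta\Psi|$ and $|\partial_s(1/\mathsf T)|$ are bounded below, and
\[
\partial_y(P,Q)=\beta^2\lambda^2\sin(2y)\Big(\frac t\eps\,\partial_s(1/\mathsf T)\,\partial_\theta\Psi+\partial_s\Psi\Big).
\]
In particular $|\partial_y\mathsf X-1|\le C\beta^2\lambda^2(t+\eps)\le1/2$ for $t\le1$, so the solution exists on $[0,1]$.

Let $\kappa t\ge C_0$ with $C_0$ large. Then $t/\eps\ge C_0/\beta_1^2$ is large. With constants depending on $\beta_1$ and $\lambda$,
\[
c\kappa t\,|\sin2y|\le|\partial_y(P,Q)|\le C\kappa t,\qquad|\partial_y^2(P,Q)|\le C(\kappa t)^2,\qquad|\partial_y^2\mathsf X|\le C\eps(\kappa t)^2\le C\kappa t .
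\]
Returning to the variable $x_1$, the function $u=(\xi_1,\eps E_1)(t,\cdot)$ satisfies
\[
\|u\|_{L^2}\le Ca,\qquad\|\partial_1u\|_{L^2}\ge ca\kappa t,\qquad\|\partial_1^2u\|_{L^2}\le Ca(\kappa t)^2 .
\]
Let $u_{\ge N}$ be the part of $u$ with frequencies $|k|\ge N$. By the Cauchy--Schwarz inequality,
\[
\|\partial_1u\|_{L^2}^2\le N^2\|u\|_{L^2}^2+\|u_{\ge N}\|_{L^2}\|\partial_1^2u\|_{L^2}.
\]
Taking $N=c'\kappa t$ with $c'$ small gives $\|u_{\ge N}\|_{L^2}\ge c''a$. This is \eqref{tail}.

By \eqref{tail}, the $H^s$ norm of $(\xi_\pm,\eps E)(t)$ is at least $c_sa(\kappa t)^s$, and its norm $|\cdot|_{r'}$ is at least $ca\,e^{cr'\kappa t}$. Unitary multipliers do not change the left-hand side of \eqref{tail}, whereas the Fourier tails of a precompact family in $L^2$ are uniformly small. This proves (i) and (ii). \qed

\appendix
\section{Proofs of Lemmas \ref{L:rel} and \ref{L:pairs}}

\begin{proof}[Proof of Lemma \ref{L:rel}]
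\emph{Small $\beta_1$, on either domain.} We take $r_0=r$. Both $h$ and $\partial\gamma/\partial(\beta^2)$ have the form $\sum_{j\ge2}a_j\beta^{2j-4}(\xi\cdot\xi)^j$ with $|a_j|\le1$. By the algebra property, the sum in (i) is at most $\sum_{j\ge2}\beta^{2j-4}(3(M+\varrho)^2)^j$. This is bounded by $C(M+R)^4$ if $\beta_1M\le1/5$ and $c_0\le1/5$. Moreover $1-\Omega=-\beta^2\av{\rho^0\nabla g(w^0)}$ has size at most $1/2$ when $\beta\le\beta_0(M)$. So $\sK$ is given by a Neumann series.

\emph{Arbitrary $\beta_1$, on $\T^3$.} The function $w^0$ is real on $\T^3$, and its gradient is bounded on $|\Im x|\le r/2$. So there is $r_1\le r/4$ such that $|\Im w^0|\le1/(4\beta_1)$ for $|\Im x|\le2r_1$. Take $c_0=1/16$. On the polydisc of radius $2\varrho$ centred at $w^0(x)$ we have $|\Im\xi|\le1/(2\beta)$, hence $\Re\Gamma^2\ge3/4$. There, the functions
\[
h=-\frac{(\xi\cdot\xi)^2}{2(1+\Gamma)^2},\qquad\frac{\partial\gamma}{\partial(\beta^2)}=-\frac{(\xi\cdot\xi)^2}{2\Gamma(1+\Gamma)^2}
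\]
are holomorphic and bounded by $C(R)$. By Cauchy's inequalities, their Taylor coefficients of order $\mathbf n$ are at most $C(R)(2\varrho)^{-|\mathbf n|}$ on the strip $|\Im x|\le2r_1$. The supremum on this strip controls $|\cdot|_{r_1}$. This proves (i) for any $r_0\le r_1$.

For (ii) we use the classical argument for inverses of matrices with off-diagonal decay \cite{Jaf}. The eigenvalues of $\nabla v$ lie in $[\Gamma^{-3},\Gamma^{-1}]$. Since $\rho^0\ge0$ and $\av{\rho^0}=1$, we get $c\le\Omega(x)\le1$. So $\mathsf Q=\Lambda^{-2}(1-\Omega)$ has norm at most $1-c$ on $L^2$. On the other hand $|1-\Omega|_{r_1}\le C_1$. The Fourier matrix of $\mathsf Q^n$ therefore satisfies, for $0<\theta<1$,
\[
|\mathsf Q^n(k,\ell)|\le\min\big((1-c)^n,\ C_1^ne^{-r_1|k-\ell|}\big)\le\big((1-c)^{1-\theta}C_1^\theta\big)^ne^{-\theta r_1|k-\ell|}.
\]
For small $\theta$ we can sum over $n$, and we find $|\sK(k,\ell)|\le Ce^{-\theta r_1|k-\ell|}$. Take $r_0=\theta r_1/2$.
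\end{proof}

\begin{proof}[Proof of Lemma \ref{L:pairs}]
All the weights are even in $k$, and products correspond to convolutions of majorants. The general statements therefore reduce to inequalities between weights. These are clear for (a).

For (b), the function $x\mapsto e^{r(t)x}/(1+r_2x)$ is nondecreasing on $[0,\infty)$, because $r(t)\ge r_2$. So the weight of $X'$ at $k+\ell$ is at most $e^{r(t)|k|}$ times its value at $\ell$. This gives \eqref{alg} and the bound for local operators. Estimate \eqref{duh} follows from $\chi(t)\le\chi(s)$ and
\[
(1+r_2|k|)\int_0^te^{-(r_1-r_2)(t-s)|k|/T}ds\le T+\frac{r_2T}{r_1-r_2}.
\]

For (c), let $\mathsf s_n$ be the minimum of $n$ independent uniform variables on $[0,1]$, with $\mathsf s_0=1$. Its moments are $\mathbb E\,\mathsf s_n^j=n!\,j!/(n+j)!$. Hence $m_n(k)=\mathbb E\exp(r_0\mathsf s_n|k|)$. Now $\mathsf s_{n+n'}$ is the minimum of independent copies of $\mathsf s_n$ and $\mathsf s_{n'}$, and $\mathbb P(\mathsf s_n\ge s)=(1-s)^n$. Therefore, for $0<s<1$,
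\[
m_{n+n'}(k+\ell)\le m_n(k)\,m_{n'}(\ell),\qquad1\le m_{n+1}\le m_n,\qquad m_n(k)\ge(1-s)^ne^{sr_0|k|}.
\]
The series defining $m_n$ also gives
\[
m_n(k)=1+r_0|k|\,\frac{m_{n+1}(k)}{n+1}\le(n+1+r_0|k|)\,\frac{m_{n+1}(k)}{n+1}.
\]
These relations yield \eqref{alg}, the bound for local operators, and \eqref{tay}. Finally, choose $s\in(r_*/r_0,1)$ and $T_1=(1-s)\tau/8$. Then
\[
T_1^ne^{r_*|k|}\le\tau^nm_n(k),\qquad
T_1^ne^{r_*|k|}\le\frac{(n+1)8^{-n}}{1-s}\,e^{-(sr_0-r_*)|k|}\,\tau^n\frac{m_{n+1}(k)}{n+1}.
\]
The measure $\sum_nT_1^n|\widehat u_n|$ dominates $\widehat u(t)$ on $[0,T_1]$, and \eqref{eval} follows.
\end{proof}

\end{document}
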